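\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Eul}{Eul}
\DeclareMathOperator{\ind}{ind}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qb}{\overline{Q}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Stable equivalence of open books in 5-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the pages of simple open books in any closed oriented $5$-manifold up to isotopy and Hopf plumbing. The only invariant is an Euler structure, so the analogue of the Giroux--Goodman theorem holds in dimension five. If only positive Hopf bands are allowed, there is one more invariant, a sign. In simply connected $5$-manifolds the classification also holds for the fibrations.
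\end{abstract}

\maketitle

\section{Introduction}

Every closed oriented manifold of odd dimension at least three has many open books, since plumbing a Hopf band to a page gives the page of a new one. Harer~\cite{Ha82} conjectured that this operation and its inverse produce all open books of $S^3$ from the trivial one. Giroux and Goodman~\cite{GG06} proved this by means of contact geometry. More generally, they showed that two open books of a closed oriented $3$-manifold become isotopic after Hopf plumbings if and only if their plane fields are homologous.

In this article we solve the corresponding problem in dimension five, where the pages are smooth $4$-manifolds. We call an open book with page $W$ \textbf{simple} if its binding $\partial W$ is connected and $\pi_1(\partial W)\to\pi_1(W)$ is onto. This holds whenever $W$ has a handle decomposition without $3$-handles, in particular for Weinstein pages. Every closed oriented $5$-manifold has such an open book~\cite{Qu79}. Some hypothesis of this kind is needed, because plumbing changes neither $\pi_1(W)$ nor $H_3(W)$.

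To the page of a simple open book we associate an Euler structure $e(W)$. This is a nowhere vanishing vector field up to homotopy outside a ball. The set $\Eul(M)$ of Euler structures is an affine space over $H_1(M)$.

\begin{thm}\label{thm:main}
The pages of two simple open books of a closed, connected, oriented $5$-manifold become isotopic after finitely many Hopf plumbings if and only if they have the same Euler structure.
\end{thm}

We deduce this from a finer statement. The determinant of the Seifert form gives a sign $\varepsilon(W)=\pm1$, which is preserved by positive and reversed by negative plumbing.

\begin{thm}\label{thm:positive}
The pages of two simple open books of a closed, connected, oriented $5$-manifold $M$ become isotopic after finitely many positive Hopf plumbings if and only if they have the same Euler structure and the same sign. Every element of $\Eul(M)\times\{\pm1\}$ occurs.
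\end{thm}

These two theorems concern embedded pages. Open books with the same page can still differ by a pseudo-isotopy. We remove this ambiguity when $M$ is simply connected, and we do not decide whether it can be removed in general.

\begin{thm}\label{thm:fibration}
Any two simple open books of a closed, simply connected $5$-manifold become isotopic as open books after finitely many Hopf plumbings. Positive plumbings suffice if and only if the signs agree.
\end{thm}

For example, among any three simple open books of such a manifold, two have a common positive stabilization in the smooth category. This differs from dimension three, where positive stabilization preserves a contact structure~\cite{Gi02}. In higher dimensions the contact structure is preserved if one plumbs along Lagrangian disks, see~\cite{Gi02,BHH}, while we allow all smooth disks.

In odd-dimensional spheres of dimension at least seven, simple fibered knots are classified by their Seifert forms~\cite{Du74,Ka74}, see~\cite{MMS06} for highly connected manifolds. Lines~\cite{Li85,Li87} extended plumbing to this setting and proved the analogue of Harer's conjecture for these spheres. A sign like ours appears in the work of Neumann and Rudolph~\cite{NR90}. The closest work in dimension five is that of Saeki~\cite{Sa99,Sa02} on $S^5$ and on rational homology spheres. He showed that in $S^5$ the Seifert form and the diffeomorphism type of the binding do not determine a simple fibered knot. He also studied plumbing and the stable uniqueness of the fibration, so for $M=S^5$ our results overlap with his and we claim no priority there. Sums of arbitrary open books were defined in~\cite{OP16}, and stabilizations of open books with trivial monodromy were compared in~\cite{Hs25}.

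The main difficulty is that the Whitney trick and the $s$-cobordism theorem are unavailable in the pages. We get around it by showing that two positive plumbings add a $0$-framed meridian to a $2$-handle of the page. Doing this for all $2$-handles turns the page into a punctured Heegaard hypersurface with some unknotted Hopf bands attached, and these can be compared by general position.

Section~\ref{sec:back} collects the results that we cite. Section~\ref{sec:plumbing} contains the geometric constructions, and Section~\ref{sec:invariants} defines $e$ and $\varepsilon$. In Section~\ref{sec:linking} we record how a hypersurface links its push-off in the universal cover. We show in Section~\ref{sec:same} that this linking class determines the hypersurface up to positive plumbing. Theorems~\ref{thm:main} and~\ref{thm:positive} are proved in Section~\ref{sec:change}, and Theorem~\ref{thm:fibration} in Section~\ref{sec:fibration}.

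\subsection*{Conventions:} All manifolds are smooth, and corners are rounded. Throughout, $M$ is a closed, connected, oriented $5$-manifold, $\pi=\pi_1(M)$ and $\Lambda=\Z[\pi]$, with involution $\bar g=g^{-1}$. A hypersurface is compact, connected and cooriented, and has non-empty boundary. Isotopies of hypersurfaces are ambient and preserve the coorientation.

\section{Background}\label{sec:back}

\subsection{Open books}
For a hypersurface $W\subset M$ we write $H=W\times[-1,1]$ for its neighborhood and $E$ for the closure of $M\setminus H$. We call $W\times\{1\}$ the top and $W\times\{-1\}$ the bottom of $H$. The \textbf{push-off} is the map
$$j\colon H\longrightarrow W\times\{1\}\subset E.$$
It comes with a homotopy in $M$ to the inclusion of $H$. The hypersurface $W$ is a page of an open book if and only if $E$ is a product cobordism, relative to the boundary, from the top to the bottom. The monodromy of a simple open book acts trivially on $\pi_1(W)$, and hence $\pi_1(W)\to\pi$ is an isomorphism.

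\subsection{Euler structures}
We follow Turaev~\cite{Tu89}. Let $h$ be a Morse function on $M$, and choose a lift $\tilde p$ to the universal cover $\widetilde M$ of every critical point $p$. Since $\chi(M)=0$, the $0$-chain $\sum(-1)^{\ind p}\tilde p$ bounds a $1$-chain. Removing the zeros of the gradient along the projection of this chain gives an Euler structure. Replacing $\tilde p$ by $g\tilde p$ changes it by $(-1)^{\ind p}[g]\in H_1(M)$. We will use that the image of $\pi$ in $K_1(\Lambda)/\{\pm1\}$ is isomorphic to $H_1(M)$, as one sees by taking determinants over $\Z[H_1(M)]$.

\subsection{Stable topology of 4-manifolds}
We need three theorems of Quinn. The first two are from~\cite{Qu83}. The third is from~\cite{Qu86}, and its proof was completed in~\cite{GGHKP}.

\begin{thm}\label{thm:quinn}
\begin{enumerate}
\item Let $W$ be a compact connected $4$-manifold such that $(W,\partial W)$ is $1$-connected. For large $k$ the manifold $W\#k(S^2\times S^2)$ is built from its boundary without $0$- and $1$-handles. Dually, it has a handle decomposition with handles of index at most $2$.
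\item A compact $5$-dimensional $s$-cobordism that is a product along the boundary becomes a product after connected sum with finitely many copies of $S^2\times S^2\times[0,1]$ along an arc joining its ends.
\item Let $F$ be a pseudo-isotopy of a compact simply connected $4$-manifold $W$, that is, a diffeomorphism of $W\times[0,1]$ which is the identity near $W\times\{0\}\cup\partial W\times[0,1]$. For large $k$ its extension by the identity to $W\#k(S^2\times S^2)$ is isotopic to the identity through pseudo-isotopies.
\end{enumerate}
\end{thm}

\section{Hopf plumbing}\label{sec:plumbing}

The \textbf{positive Hopf band} $A\subset S^5$ is the Milnor fiber of $z_0^2+z_1^2+z_2^2$, and the negative Hopf band is its mirror image. It is a $D^2$-bundle over an unknotted $2$-sphere $x$, and $x$ forms a Hopf link with its push-off $x^+$. We fix the overall sign of linking numbers so that $\lk(x^+,x)=1$ for the positive band. A surface with a nowhere vanishing normal field can be thickened to a hypersurface orthogonal to that field. On an unknotted sphere such fields are classified by the self-linking number, which is their degree in $\pi_2(S^2)$.

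\begin{defi}
Let $\Delta$ be a properly embedded disk in a hypersurface $W$. Push its interior to the positive side of $W$ to get a disk $\Delta^\uparrow$, so that $S=\Delta\cup\Delta^\uparrow$ bounds a $3$-ball. For each $u\in\Z$ there is, up to isotopy, one embedded $2$-handle on $W$ with core $\Delta^\uparrow$ and $\lk(S^+,S)=u$. For $u=\pm1$, attaching it is a positive or negative \textbf{Hopf plumbing}. For $u=0$ we call the handle \textbf{flat}.
\end{defi}

A plumbing is \textbf{trivial} if it is positive and $\Delta$ is a small boundary parallel disk. Its result is the boundary connected sum $W\natural A$. Hopf plumbing turns a page of an open book into a page of a new open book~\cite[Theorem~9.3]{OP16}. We write $W\sim W'$ if $W$ and $W'$ become isotopic after finitely many positive plumbings.

\begin{lem}\label{lem:transitive}
The relation $\sim$ is an equivalence relation on hypersurfaces.
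\end{lem}

\begin{proof}
We first show that plumbing along $\Delta$ on the positive side is isotopic to plumbing along $\Delta$ on the negative side. We use the picture of Stallings~\cite{St78}. Let $P=\Delta\times D^2=W\cap A$. The band $A$ lies in a lens-shaped ball on the positive side of $W$, with bottom $P$ and top $P'$. This ball is identified with the complement in $S^5$ of a thin lens over $P$ on the negative side of $A$. The pages of the Milnor fibration turn $A$ through this ball to $(A\setminus P)\cup P'$, keeping $\partial A$ fixed. The closure of $W\setminus P$ meets $A$ only in $\partial A$. So we get an isotopy from $W\cup A$ to a plumbing on the negative side of $(W\setminus P)\cup P'$.

Now let $W_1$ and $W_2$ arise from $W$ by one positive plumbing each. We make the boundaries of the two disks disjoint and perform the plumbings on opposite sides of $W$. The result is a positive plumbing of both $W_1$ and $W_2$. Induction on the numbers of plumbings gives transitivity.
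\end{proof}

The next lemma produces the $0$-framed meridians that are familiar from Kirby diagrams of doubles~\cite{GS99}.

\begin{lem}\label{lem:flat}
Attach a flat handle to $W$ along $\Delta$. Then join to it, by a short $1$-handle, a positive Hopf band whose core is a small meridian sphere of the flat handle. The result is obtained from $W$ by two positive plumbings.
\end{lem}

\begin{proof}
First plumb trivially near a point of $\partial\Delta$, and let $x$ be the core of the new band $A$. Let $\Delta'\subset W\natural A$ be the disk $\Delta$ tubed to $x$, and plumb positively along $\Delta'$. The core of the second handle is $\Delta^\uparrow$ tubed to $x^+$. Since $x\cup x^+$ is a Hopf link, we may view $x$ as a small meridian of this core. Without $x$, the core is isotopic to $\Delta^\uparrow$, and the small meridian can be carried along.

It remains to see that the handle is flat with respect to $\Delta$. Let $S$ and $y$ be the unions of its core with $\Delta'$ and with $\Delta$. Then $[S]=[y]\pm[x]$ in the homology of the hypersurface, and all three spheres lie in one $5$-ball. The spheres $x$ and $y$ are disjoint, and the linking number of $2$-spheres in $\R^5$ is antisymmetric. Therefore
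$$1=\lk(S^+,S)=\lk(y^+,y)+\lk(x^+,x)=\lk(y^+,y)+1.\qedhere$$
\end{proof}

\begin{defi}\label{def:completion}
A \textbf{band} is a hypersurface that has a handle decomposition with one $0$-handle and all handles of index at most $2$. Its \textbf{completion} with respect to such a decomposition is obtained by applying Lemma~\ref{lem:flat} to the cocores of all $2$-handles.
\end{defi}

The completion has the following description. Identify $W$ with the bottom of $H$, and let $U\subset\partial H$ be the union of the $0$- and $1$-handles of the top. Then $W$ together with the flat handles is
$$\Sigma=\partial H\setminus\operatorname{int}U,$$
cooriented into $H$. The cocores of the flat handles are the cores of the $2$-handles of the top. Thus the cores of the Hopf bands bound disjoint $3$-balls, which meet $\Sigma$ in the cores of the $2$-handles of the top.

\begin{ex}\label{ex:X}
Let $X_k\subset S^5$ be the completion of the boundary connected sum of $k$ copies of $A$. It is a page, obtained from $D^4$ by $3k$ positive plumbings. The double of $A$ is $S^2\times S^2$, so $X_k$ is diffeomorphic to $(\natural kA)\#k(S^2\times S^2)$. For any hypersurface we have $W\sim W\natural X_k$. If $W$ is the page of a simple open book, then $W\natural X_k$ is a band for large $k$ by Theorem~\ref{thm:quinn}(1).
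\end{ex}

\begin{lem}\label{lem:balls}
Let $Y$ be a band such that $\pi_1(Y)\to\pi$ is an isomorphism. Let $B_1,\dots,B_r$ be disjoint $3$-balls in $M$ whose boundaries miss $Y$. Join positive Hopf bands with cores $\partial B_i$ to $Y$ by $1$-handles. The isotopy class of the result depends only on the classes $[B_i]\in H^2(Y;\Lambda)$ defined by intersection, each taken up to multiplication by $\pm\pi$.
\end{lem}

\begin{proof}
The map $\pi_1(\partial Y)\to\pi$ is onto. So we can slide the feet of the $1$-handles close to a base point in such a way that the $1$-handles determine any prescribed lifts of the balls. We are also free to orient the balls. Hence it is enough to compare two systems of balls with equal classes.

Shrink $Y$ towards its $2$-dimensional spine $Z$. Each ball meets $Z$ in finitely many points, and each point has a label consisting of a $2$-cell, a sign and an element of $\pi$. A finger move of the interior of a ball across a $2$-cell adds two points whose labels differ only in sign. A finger move around a $1$-cell adds an elementary coboundary to the intersection cochain. These moves fix the boundaries and keep the balls disjoint. After such moves, corresponding balls of the two systems have the same list of labels.

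Now isotope $\partial B_i$ inside $B_i$, avoiding $Z$, until $B_i$ consists of a small normal $3$-disk at each intersection point and a thickened tree joining these disks to the $1$-handle. The small disks of the two systems can be matched by moving them along the $2$-cells. Since $\pi_1(M\setminus Z)=\pi$, the trees and the cores of the $1$-handles are then homotopic in $M\setminus Z$. They are isotopic by general position. A thickening of an edge is a path in the Grassmannian of oriented $2$-planes in $\R^4$, which is simply connected. So the spheres are isotopic. Finally, the normal fields on the spheres are determined by their self-linking numbers, and those along the $1$-handles are unique since $\pi_1(S^3)=0$.
\end{proof}

\section{The Euler structure and the sign of a page}\label{sec:invariants}

We call a hypersurface $W$ an \textbf{almost page} if $\pi_1(W)\to\pi$ is an isomorphism and the push-off $j\colon H\to E$ is a simple homotopy equivalence. Pages of simple open books are almost pages.

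Let $W$ be an almost page. Choose a Morse function $h$ on $M$ with regular value $0$ and $H=\{h\le0\}$, and choose lifts of its critical points. The Morse complexes of $h|_H$ and $-h|_E$ are then based chain complexes over $\Lambda$. The push-off lifts canonically to $\widetilde M$, so it has a torsion in $K_1(\Lambda)/\{\pm1\}$. This torsion lies in $H_1(M)$ because $j$ is simple.

A critical point $p$ gives either a basis element of degree $\ind p$ in the source or one of degree $5-\ind p$ in the target. So, with a suitable sign convention for torsion, replacing $\tilde p$ by $g\tilde p$ changes the torsion by $(-1)^{\ind p}[g]$ in both cases. The Euler structure changes in the same way.

\begin{defi}
The \textbf{Euler structure} $e(W)$ is the Euler structure given by any lifts for which the torsion of $j$ is trivial.
\end{defi}

This does not depend on $h$ or its gradient. Indeed, any two choices are joined by a generic path that keeps $\partial H$ a regular level. We carry the lifts along, giving neighboring lifts to a pair of critical points at its birth and arranging the same before a death. The based complexes then change only by handle slides and by adding or removing elementary summands. In particular $e(W)$ is an isotopy invariant.

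Next let $N$ be the kernel of $H_2(W;\R)\to H_2(M;\R)$. The Seifert form $(y,z)\mapsto\lk(y^+,z)$ on $N$ is non-degenerate. To see this, suppose that $\lk(y^+,\cdot)$ vanishes on $N$, and let $c$ be a $3$-chain bounded by $y^+$. Intersection with $c$ is a functional on $H_2(W;\R)$ that vanishes on $N$. By Poincar\'e duality it vanishes identically after subtracting a $3$-cycle from $c$. Then $c$ is zero in $H_3(M,E;\R)\cong H^2(W;\R)$. Hence $y^+$ is zero in $H_2(E;\R)$, and $y=0$.

\begin{defi}
The \textbf{sign} $\varepsilon(W)$ is the sign of the determinant of the Seifert form on $N$.
\end{defi}

\begin{lem}\label{lem:invariance}
Let $W'$ arise from an almost page $W$ by a Hopf plumbing with $u=\pm1$. Then $W'$ is an almost page, $e(W')=e(W)$ and $\varepsilon(W')=u\,\varepsilon(W)$.
\end{lem}

\begin{proof}
The neighborhood $H'$ of $W'$ is $H$ with an unknotted $2$-handle. The ball bounded by $S$ is the core of a $3$-handle that cancels it. Giving neighboring lifts to the two new critical points does not change the Euler structure. The complexes of $H'$ and $E'$ each gain one basis element of degree $2$, represented by $S$ and by a meridian $m$ of the new handle. The new push-off sends $S$ to $\pm m$, and it induces the old push-off on the quotients by these elements. So it is a homotopy equivalence with the same torsion up to sign.

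The space $N$ gains the basis vector $S$. We have $\lk(S^+,S)=u$, and $\lk(S^+,\cdot)$ vanishes on the old space. So the determinant is multiplied by $u$.
\end{proof}

\section{The linking class of a marked band}\label{sec:linking}

We now define an equivariant substitute for the Seifert form, in the spirit of the classifications of Seifert hypersurfaces in spheres by Levine~\cite{Le70} and Farber~\cite{Fa80}. Cycles in a band need not bound in $M$, so only the difference between two such invariants will be a form.

\begin{defi}
Let $K$ be a finite connected $2$-complex and $f\colon K\to M$ a map. A \textbf{marking} of a band $W$ is a simple homotopy equivalence $\varphi\colon K\to W$ together with a homotopy from $f$ to $\varphi$ in $M$. We call $(K,f)$ a \textbf{model} if it marks some band that is a page.
\end{defi}

Fix a model. The map $f$ is $2$-connected, since $M$ is built from the neighborhood of the page by handles of index at least $3$. Fix a lift of $f$ to the universal covers. Let $C=C_2(\widetilde K)$, and let $Q=H^2(K;\Lambda)$ be the right module of linear functionals on $C$ modulo coboundaries. Its conjugate $\Qb$ is the left module of antilinear functionals modulo coboundaries. We regard $Q\otimes_\Lambda\Qb$ as the group of sesquilinear forms on $C$ modulo coboundaries in either variable. Equivariant intersection numbers $\sum_g(x\cdot gy)g$ are linear in $x$ and antilinear in $y$.

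A \textbf{pair} consists of maps $\varphi^+,\varphi\colon K\to M$ with disjoint images, each with a homotopy to $f$. A marked band gives a pair, in which $\varphi^+$ is the push-off of $\varphi$. Two pairs are joined by homotopies that pass through $f$. In general position the tracks of the $2$-cells under the two homotopies meet in finitely many points of $M\times[0,1]$. Their equivariant intersection numbers define the \textbf{difference} of the pairs in $Q\otimes_\Lambda\Qb$. Changing the homotopies relative to their ends changes the form only by coboundaries. So differences are well defined and additive.

\begin{defi}
The \textbf{linking class} of a marked band is its pair, where two pairs are identified if their difference is zero. We write $L'-L\in Q\otimes_\Lambda\Qb$ for the difference of two classes.
\end{defi}

Isotopies do not change the linking class. Let $D=\pi_3(f)$. An element $d\in D$ is a sphere $\partial d\in\pi_2(K)\subset C$ together with a null-homotopy in $M$. It gives a $3$-disk bounded by $\varphi^+(\partial d)$, and intersecting this disk with $\varphi$ defines $\lambda_L(d)\in\Qb$. Likewise, intersecting $\varphi^+$ with the disk bounded by $\varphi(\partial d)$ defines $\rho_L(d)\in Q$. The map $\lambda_L$ is $\Lambda$-linear. We choose all signs to agree with our convention for linking numbers. Then
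\begin{equation}\label{eq:sym}
\lambda_L(d)(\partial d')=\rho_L(d')(\partial d),
\end{equation}
since both sides are the equivariant linking number of $\varphi^+(\partial d)$ and $\varphi(\partial d')$. Adding the tracks of the homotopies to the disks gives
\begin{equation}\label{eq:diff}
\lambda_{L'}(d)-\lambda_L(d)=(L'-L)(\partial d,\cdot),\qquad
\rho_{L'}(d)-\rho_L(d)=(L'-L)(\cdot,\partial d).
\end{equation}

We always extend $f$ to $K\vee S^2$ by a constant map. Let $s$ be the new $2$-cell and $\eta$ its constant null-homotopy, so that $\partial\eta=s$. By~\eqref{eq:diff}, a class over $K\vee S^2$ is determined by its restriction $L$ to $K$ together with
$$p=\rho(\eta)|_K\in Q,\qquad q=\lambda(\eta)|_K\in\Qb,\qquad u=\lambda(\eta)(s)\in\Lambda.$$
We denote it by $[L,p,q,u]$.

\begin{lem}\label{lem:plumbclass}
Let $W$ be a marked band with linking class $L$. For every $p\in Q$ and $u=\pm1$ there is a Hopf plumbing of sign $u$ on $W$ with a marking by $K\vee S^2$ of class $[L,p,0,u]$.
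\end{lem}

\begin{proof}
Plumb along a disk $\Delta$ and send the new sphere to $S$, with the null-homotopy given by its ball. The push-off $S^+$ bounds on the positive side of $W$, so $q=0$. The ball bounded by $S$ meets the push-off of $W$ in a copy of $\Delta$. So, up to sign, $p$ is Poincar\'e dual to $\Delta$. The duals of the cocores generate $Q$. Hence every $p$ is realized by a boundary connected sum of parallel copies of cocores along suitable arcs in $\partial W$.
\end{proof}

The following is a version over $M$ of a theorem of Whitehead~\cite{Wh39}.

\begin{lem}\label{lem:model}
Let $W_0$ and $W_1$ be bands that are pages. After trivial plumbings they have markings by the same model.
\end{lem}

\begin{proof}
Let $K_i$ be the spine of $W_i$. Attach to $M$ the mapping cylinders of cellular approximations of $K_i\to M$, and let $K$ be the $2$-skeleton of the result. The inclusions $K_i\subset K$ are isomorphisms on $\pi_1$. The chain complex of $(\widetilde K,\widetilde K_i)$ has homology only in its top degree, so this homology is stably free. After wedging spheres to $K$ it is free for both $i$.

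A basis lifts to $\pi_2(K)$. Since $\pi_2(K_i)\to\pi_2(M)$ is onto, we can choose the lifts to be null-homotopic in $M$. This gives a homotopy equivalence $K_i\vee S^2\vee\dots\vee S^2\to K$ over $M$. We cancel its torsion by wedging further spheres to both sides and mapping them by a matrix with the opposite torsion. Finally we add spheres so that the two targets agree. Each sphere added to $K_i$ corresponds to a trivial plumbing.
\end{proof}

\begin{lem}\label{lem:realize}
If $L$ is the class of a marked band and $T\in Q\otimes_\Lambda\Qb$, then $L+T$ is the class of a marked band.
\end{lem}

\begin{proof}
We may take $K$ to be the spine of the band $W$. Write $T=\sum_a p_a\otimes\bar c_a$, where $a$ runs over the $2$-handles, $p_a$ is dual to the cocore of $a$, and $c_a$ is a cochain. Attach flat handles along all cocores to get $\Sigma\simeq W\vee\bigvee_a S_a$. Slide each $2$-handle $y$ of $W$ over the flat handles with coefficients $c_a(y)\in\Lambda$, and then delete the flat handles. Their attaching circles are null-homotopic in the $1$-skeleton, so the resulting band has the same spine $K$. It is marked by $y\mapsto y+\sum_a c_a(y)S_a$, with the homotopy given by the balls bounded by the $S_a$.

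To compute the difference we first move $\varphi$ across these balls. This contributes $\sum_a p_a\otimes\bar c_a$, if the $S_a$ are suitably oriented. Then we move $\varphi^+$ across balls bounded by the $S_a^+$. These lie in the interior of $H$ and miss $\Sigma$, so they contribute nothing.
\end{proof}

\section{Bands with the same linking class}\label{sec:same}

Two marked bands $W_0$ and $W_1$ have a \textbf{common neighborhood} if $H_0=H_1$ and the given homotopy from $\varphi_0$ to $\varphi_1$ can be deformed, relative to its ends, into this neighborhood.

\begin{lem}\label{lem:common}
Any two bands marked by the same model have a common neighborhood after an equal number of trivial plumbings and an isotopy.
\end{lem}

\begin{proof}
Further trivial plumbings preserve this property up to isotopy. So it suffices to compare each band with a page, and we assume that $W_0$ is one. Then $E_0$ has a $2$-dimensional spine $Y$. The spine $Z$ of $H_1$ misses $Y$ by general position, so $H_1$ can be isotoped into the interior of $H_0$.

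This isotopy is one deformation of $Z$ into $H_0$, and the markings give another. The pair $(M,H_0)$ is $2$-connected, so the only obstruction to a homotopy between them lies in $H^2(Z;\pi_3(M,H_0))$. The module $\pi_3(M,H_0)$ is generated by the normal disks of the $2$-cells of $Y$. Pushing a finger from a $2$-cell of $Z$ through a $2$-cell of $Y$ changes the obstruction by an elementary cochain, and every elementary cochain arises. So we can make the obstruction vanish.

Now the inclusion $H_1\subset H_0$ is compatible with the markings, and hence is a simple homotopy equivalence. The spines have codimension $3$, so the region between $\partial H_1$ and $\partial H_0$ and both its ends have fundamental group $\pi$. By excision and duality this region is an $s$-cobordism.

A trivial plumbing adds an unknotted $2$-handle to $H_i$. We add such handles to $H_1$ and $H_0$ near an arc across the cobordism, the second being a thickening of the first. This changes the cobordism by a connected sum with $S^2\times S^2\times[0,1]$ along the arc. By Theorem~\ref{thm:quinn}(2) it is a product after finitely many steps. We then expand $H_1$ to $H_0$.
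\end{proof}

Suppose that $H$ is a common neighborhood. Pushing $\varphi_i$ to the top of $W_i\times[-1,1]$ gives two deformations $\sigma_0,\sigma_1\colon K\to\partial H$ of one map $K\to H$. The pair $(H,\partial H)$ is $2$-connected, and intersection with the spine gives
$$\pi_3(H,\partial H)\cong H_3(H,\partial H;\Lambda)\cong\Qb.$$
So the two deformations have a difference obstruction in $H^2(K;\Qb)=Q\otimes_\Lambda\Qb$.

\begin{lem}\label{lem:obstruction}
This obstruction is $L_1-L_0$. In particular, $\sigma_0$ and $\sigma_1$ are homotopic in $\partial H$ if $L_0=L_1$.
\end{lem}

\begin{proof}
The class $L_i$ is represented by $(\sigma_i,\varphi_i)$. Moving $\varphi_0$ to $\varphi_1$ in the interior of $H$ produces no intersections. Then we move $\sigma_0$ to $\sigma_1$ in $H$, keeping the $1$-skeleton in $\partial H$. The tracks of the $2$-cells form the obstruction cochain, and their intersections with $\varphi_1$ form $L_1-L_0$.
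\end{proof}

\begin{prop}\label{prop:same}
Two marked bands with the same linking class satisfy $W_0\sim W_1$.
\end{prop}

\begin{proof}
Trivial plumbings keep the classes equal, so we may assume that there is a common neighborhood $H$. Let $T_i\subset\partial H$ be the top copy of $W_i$. The markings give a simple homotopy equivalence $\psi\colon T_0\to T_1$. By Lemma~\ref{lem:obstruction} it is homotopic in $\partial H$ to the inclusion of $T_0$. We will choose handle decompositions whose completions are isotopic.

Let $\Gamma_i$ be the wedge of circles given by the $1$-handles of $T_i$. By creating a cancelling pair of a $1$- and a $2$-handle and sliding the new $1$-handle, we can add to $\Gamma_i$ a loop in any class of $\pi$. We add to each graph the loops of the other. After a homotopy, $\psi$ then maps $\Gamma_0$ homeomorphically onto $\Gamma_1$. A generic homotopy of a graph in the $4$-manifold $\partial H$ is an isotopy. So, after an isotopy that preserves $H$, the $0$- and $1$-handles of $T_0$ and $T_1$ have the same union $U$, and $\psi$ is homotopic to the inclusion relative to $U$.

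The modules $H_2(T_i,U;\Lambda)$ are free on the cores of the $2$-handles. The isomorphism $\psi_*$ between them commutes with the maps to $H_2(\partial H,U;\Lambda)$, and its matrix has trivial Whitehead torsion. Creating the same small cancelling pair in $T_0$ and $T_1$ enlarges this matrix by a diagonal entry $1$. After enough such steps it is a product of elementary matrices and a diagonal matrix with entries in $\pm\pi$. We realize the elementary matrices by sliding the $2$-handles of $T_1$ over each other. Then corresponding cores of $T_0$ and $T_1$ have the same class in $H_2(\partial H,U;\Lambda)$, up to $\pm\pi$.

By the description after Definition~\ref{def:completion}, both completions consist of $\Sigma=\partial H\setminus\operatorname{int}U$ and positive Hopf bands whose cores bound disjoint balls. The classes of these balls are Poincar\'e dual to the classes of the cores in
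$$H_2(\Sigma,\partial\Sigma;\Lambda)\cong H_2(\partial H,U;\Lambda).$$
So the completions are isotopic by Lemma~\ref{lem:balls}. By Lemma~\ref{lem:flat} they arise from $W_0$ and $W_1$ by positive plumbings.
\end{proof}

\section{Changing the linking class}\label{sec:change}

The next lemma plays the role of a Stallings twist.

\begin{lem}\label{lem:move}
Let $b\in Q$ and $d\in D$ satisfy $b(\partial d)=0$. If $W$ and $W'$ are marked bands with classes $L$ and $L+b\otimes\lambda_L(d)$, then $W\sim W'$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:plumbclass} there is a positive plumbing $\widehat W$ of $W$ with class $[L,p,0,1]$, where $p=-b-\rho_L(d)$. We change its marking twice, by simple self-equivalences of $K\vee S^2$ over $M$.

The first is the identity on $K$ and sends $s$ to $s+\partial d$ and $\eta$ to $\eta+d$. The new class still restricts to $L$. Its second and third entries are $p+\rho_L(d)=-b$ and $q=\lambda_L(d)$. We compute its last entry in the old marking, using~\eqref{eq:sym}:
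$$\rho(\eta+d)(s+\partial d)=\lambda(\eta)(s+\partial d)-b(\partial d)=1.$$
So the new class is $[L,-b,q,1]$.

The second is the identity on $S^2$ and on the $1$-skeleton, and sends a $2$-cell $y$ of $K$ to $y+c(y)s$. Here $c$ is a cochain such that $\bar c$ represents $-q$. The last entry stays $1$, and the third becomes $q+\bar c=0$. To find the restriction to $K$, we first move $\varphi|_K$ across copies of the disk $\eta$. This contributes $(-b)\otimes\bar c=b\otimes q$. Moving $\varphi^+|_K$ afterwards contributes nothing, because the new third entry is zero.

Thus $\widehat W$ has a marking of class $[L+b\otimes\lambda_L(d),p',0,1]$ for some $p'$. By Lemma~\ref{lem:plumbclass}, so does a positive plumbing of $W'$. Now apply Proposition~\ref{prop:same}.
\end{proof}

To compose these moves we make $R=Q\otimes_\Lambda D$ into a ring without unit by
$$(b\otimes d)(b'\otimes d')=b\otimes b'(\partial d)\,d'.$$
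It acts on $Q$ from the left by $(b\otimes d)b'=b\cdot b'(\partial d)$, and on $D$ from the right by $d(b'\otimes d')=b'(\partial d)\,d'$. For $t=\sum_{i=1}^k b_i\otimes d_i$ we put
$$(1+t)L=L+\sum_i b_i\otimes\lambda_L(d_i).$$
By~\eqref{eq:diff} we have $\lambda_{(1+t)L}(d)=\lambda_L(d(1+t))$. It follows that this is an action of the multiplicative monoid $1+R$ on the set of linking classes. A trivial plumbing on two marked bands preserves a relation $L_1=(1+t)L_0$, with the $b_i$ extended by zero. To the chosen expression for $t$ we associate the $k\times k$-matrix
$$G=\big(\delta_{ij}+b_j(\partial d_i)\big)_{i,j}.$$

\begin{lem}\label{lem:torsion}
Let $W_0$ be a marked band that is a page. Then $\lambda_{L_0}\colon D\to\Qb$ is an isomorphism. Let $W_1$ be a marked band of class $(1+t)L_0$ that has a common neighborhood with $W_0$. Then $W_1$ is an almost page if and only if $G$ is invertible and $[G]=[\pm g]$ in $K_1(\Lambda)$ for some $g\in\pi$. In this case $e(W_1)-e(W_0)=[g]$, up to a universal sign.
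\end{lem}

\begin{proof}
The map $\sigma_0\colon K\to E$ is a homotopy equivalence, and $\lambda_{L_0}$ is the composition
$$D\cong\pi_3(M,E)\cong\pi_3(H,\partial H)\cong\Qb.$$
The middle isomorphism comes from the Hurewicz theorem and excision.

By Lemma~\ref{lem:obstruction}, the difference cochain of $\sigma_0$ and $\sigma_1$ can be taken to be $y\mapsto\sum_i b_i(y)\lambda_{L_0}(d_i)$. The boundary of $\lambda_{L_0}(d_i)\in\pi_3(H,\partial H)$ is homotopic in $E$ to $\sigma_0(\partial d_i)$. So $\sigma_1$ is homotopic in $E$ to $\sigma_0\circ\kappa$, compatibly with the lifts to $\widetilde M$. Here $\kappa\colon K\to K$ is the identity on the $1$-skeleton and acts on $C$ by
$$y\longmapsto y+\sum_i b_i(y)\,\partial d_i.$$
This endomorphism has the form $1+\alpha\beta$ with $\beta\colon C\to\Lambda^k$ and $\alpha\colon\Lambda^k\to C$, and $G$ is the matrix of $1+\beta\alpha$. One of them is invertible if and only if the other is, and then they have the same class in $K_1(\Lambda)$. We compute both Euler structures with the same Morse function and the same lifts. The torsions of the two push-offs then differ by $[G]^{\pm1}$, which proves the lemma.
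\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
The invariants are preserved by positive plumbing, by Lemma~\ref{lem:invariance}. Conversely, let $W_0$ and $W_1$ be pages of simple open books with the same invariants. By Example~\ref{ex:X} and Lemmas~\ref{lem:model} and~\ref{lem:common} we may assume that they are marked bands with a common neighborhood. Since $\lambda_{L_0}$ is onto, we have $L_1=(1+t)L_0$ for some $t=\sum_{i=1}^k b_i\otimes d_i$. By Lemma~\ref{lem:torsion}, $G$ is invertible with class $[\pm1]$. After adding zero terms to $t$, we may assume that $G$ is a product of elementary matrices and $\operatorname{diag}(\pm1,1,\dots,1)$.

Call $1+b\otimes d$ \emph{elementary} if $b(\partial d)=0$. Its inverse is $1-b\otimes d$. Its conjugate by a unit $w$ of $1+R$ is $1+wb\otimes dw^{-1}$, which is again elementary. So products of elementary elements form a normal subgroup $\mathcal N$ of the units of $1+R$. By Lemmas~\ref{lem:transitive}, \ref{lem:realize} and~\ref{lem:move}, marked bands whose classes lie in one $\mathcal N$-orbit are equivalent under $\sim$.

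Perform $k$ trivial plumbings on both pages, and work over the enlarged model. Let $s_i$ be the new cells, $\eta_i$ their constant null-homotopies and $s_i^*\in Q$ the dual classes. Put
$$v=\sum_i b_i\otimes\eta_i,\qquad w=\sum_i s_i^*\otimes d_i.$$
We have $b_j(s_i)=0$, $s_j^*(\partial d_i)=0$ and $s_j^*(s_i)=\delta_{ij}$. Hence $v^2=w^2=0$ and $vw=t$, and both $1-v$ and $1+w$ lie in $\mathcal N$. Multiplying out gives
$$(1-v)(1+vw)(1+w)=1-v+w=(1+w)(1+wv)(1-v).$$
The element $1+wv$ is the image of $G$ under the homomorphism
$$GL_k(\Lambda)\longrightarrow 1+R,\qquad P\longmapsto 1+\sum_{i,j}s_i^*(P_{ij}-\delta_{ij})\otimes\eta_j,$$
which sends elementary matrices to elementary elements. So $1+t$ is a unit, and modulo $\mathcal N$ it equals $1$ or $1-2s_1^*\otimes\eta_1$.

In the first case $W_1\sim W_0$. In the second case, $(1-2s_1^*\otimes\eta_1)L_0$ is the class of the page that we get from $W_0$ by making the first of the $k$ plumbings negative. Then $W_1$ is equivalent to this page, which has sign $-\varepsilon(W_0)$. This contradicts our assumption.

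It remains to realize all invariants. By~\cite{Qu79} there is a band $W_0$ that is a page. Plumb it trivially, and for $g\in\pi$ let $t=s^*(g-1)\otimes\eta$, so that $G=(g)$. By Lemma~\ref{lem:realize} there is a marked band $W_1$ of class $(1+t)L_0$. By Lemmas~\ref{lem:common} and~\ref{lem:torsion}, it becomes an almost page after trivial plumbings, and $e(W_1)$ runs through $\Eul(M)$ as $g$ varies.

The complement $E_1$ is a cobordism from the top to the bottom. The inclusion of the top is a simple homotopy equivalence, and that of the bottom is an isomorphism on $\pi_1$. So $E_1$ is an $s$-cobordism by duality. The complement of $W_1\natural X_k$ is obtained by attaching $X_k\times[0,1]$ to the side of $E_1$. It is a product for large $k$, by Example~\ref{ex:X} and Theorem~\ref{thm:quinn}(2). Thus $W_1\natural X_k$ is the page of a simple open book with Euler structure $e(W_1)$. One negative plumbing gives the other sign.
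\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:invariance}, plumbings of either sign preserve the Euler structure. If the Euler structures agree, at most one negative plumbing makes the signs agree as well. Then Theorem~\ref{thm:positive} applies.
\end{proof}

\section{Open books in simply connected manifolds}\label{sec:fibration}

\begin{proof}[Proof of Theorem~\ref{thm:fibration}]
A simply connected manifold has only one Euler structure. So Theorem~\ref{thm:main} lets us assume that the two open books have the same page $W$, which is simply connected. If the signs agree, Theorem~\ref{thm:positive} achieves this with positive plumbings. If they do not, positive plumbings cannot suffice, by Lemma~\ref{lem:invariance}.

By the uniqueness of tubular neighborhoods we may assume that the two fibrations agree near $W$, including its boundary. They then give two product structures on $E$, which differ by a pseudo-isotopy $F$ of $W$. In a small ball at the binding we perform the same $3k$ positive plumbings on both open books, so that the page becomes $W\natural X_k$. The new product structures differ by the extension of $F$ by the identity.

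By Example~\ref{ex:X}, the new page is the boundary connected sum of $W\#k(S^2\times S^2)$ with $k$ copies of $A$. By Theorem~\ref{thm:quinn}(3), the extended pseudo-isotopy is isotopic to the identity for large $k$. So the two fibrations are joined by a path of fibrations that agree near the binding, and such a path is induced by an ambient isotopy.
\end{proof}

\begin{thebibliography}{GGHKP}

\bibitem[BHH]{BHH} J. Breen, K. Honda and Y. Huang, The Giroux correspondence in arbitrary dimensions, arXiv:2307.02317.

\bibitem[Du74]{Du74} A. Durfee, Fibered knots and algebraic singularities, \emph{Topology} \textbf{13} (1974), 47--59.

\bibitem[Fa80]{Fa80} M. Farber, Isotopy types of knots of codimension two, \emph{Trans. Amer. Math. Soc.} \textbf{261} (1980), 185--209.

\bibitem[GGHKP]{GGHKP} D. Gabai, D. Gay, D. Hartman, V. Krushkal and M. Powell, Pseudo-isotopies of simply connected 4-manifolds, arXiv:2311.11196.

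\bibitem[Gi02]{Gi02} E. Giroux, G\'eom\'etrie de contact: de la dimension trois vers les dimensions sup\'erieures, in: \emph{Proceedings of the ICM (Beijing, 2002)}, Vol.~II, 405--414.

\bibitem[GG06]{GG06} E. Giroux and N. Goodman, On the stable equivalence of open books in three-manifolds, \emph{Geom. Topol.} \textbf{10} (2006), 97--114.

\bibitem[GS99]{GS99} R. Gompf and A. Stipsicz, \emph{4-Manifolds and Kirby Calculus}, Grad. Stud. Math. \textbf{20}, Amer. Math. Soc., 1999.

\bibitem[Ha82]{Ha82} J. Harer, How to construct all fibered knots and links, \emph{Topology} \textbf{21} (1982), 263--280.

\bibitem[Hs25]{Hs25} C.-S. Hsueh, Handle decompositions and stabilizations of open books, arXiv:2505.19343.

\bibitem[Ka74]{Ka74} M. Kato, A classification of simple spinnable structures on a 1-connected Alexander manifold, \emph{J. Math. Soc. Japan} \textbf{26} (1974), 454--463.

\bibitem[Le70]{Le70} J. Levine, An algebraic classification of some knots of codimension two, \emph{Comment. Math. Helv.} \textbf{45} (1970), 185--198.

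\bibitem[Li85]{Li85} D. Lines, On odd-dimensional fibred knots obtained by plumbing and twisting, \emph{J. London Math. Soc. (2)} \textbf{32} (1985), 557--571.

\bibitem[Li87]{Li87} D. Lines, Stable plumbing for high odd-dimensional fibred knots, \emph{Canad. Math. Bull.} \textbf{30} (1987), 429--435.

\bibitem[MMS06]{MMS06} O. Manzoli Neto, S. Massago and O. Saeki, Open book structures on $(n-1)$-connected $(2n+1)$-manifolds, \emph{J. Math. Sci. Univ. Tokyo} \textbf{13} (2006), 439--523.

\bibitem[NR90]{NR90} W. Neumann and L. Rudolph, Difference index of vectorfields and the enhanced Milnor number, \emph{Topology} \textbf{29} (1990), 83--100.

\bibitem[OP16]{OP16} B. Ozbagci and P. Popescu-Pampu, Generalized plumbings and Murasugi sums, \emph{Arnold Math. J.} \textbf{2} (2016), 69--119.

\bibitem[Qu79]{Qu79} F. Quinn, Open book decompositions, and the bordism of automorphisms, \emph{Topology} \textbf{18} (1979), 55--73.

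\bibitem[Qu83]{Qu83} F. Quinn, The stable topology of 4-manifolds, \emph{Topology Appl.} \textbf{15} (1983), 71--77.

\bibitem[Qu86]{Qu86} F. Quinn, Isotopy of 4-manifolds, \emph{J. Differential Geom.} \textbf{24} (1986), 343--372.

\bibitem[Sa99]{Sa99} O. Saeki, Theory of fibered 3-knots in $S^5$ and its applications, \emph{J. Math. Sci. Univ. Tokyo} \textbf{6} (1999), 691--756.

\bibitem[Sa02]{Sa02} O. Saeki, Open books on 5-dimensional manifolds, \emph{Hiroshima Math. J.} \textbf{32} (2002), 189--205.

\bibitem[St78]{St78} J. Stallings, Constructions of fibred knots and links, in: \emph{Algebraic and Geometric Topology}, Proc. Sympos. Pure Math. \textbf{32}, Part~2, Amer. Math. Soc., 1978, 55--60.

\bibitem[Tu89]{Tu89} V. Turaev, Euler structures, nonsingular vector fields, and torsions of Reidemeister type, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} \textbf{53} (1989), 607--643.

\bibitem[Wh39]{Wh39} J. H. C. Whitehead, Simplicial spaces, nuclei and $m$-groups, \emph{Proc. London Math. Soc. (2)} \textbf{45} (1939), 243--327.

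\end{thebibliography}

\end{document}
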